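# The contact-gauge partition function of BF theory by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hadfield, Kandel and Schiavina proved that the partition function of abelian BF theory in the contact gauge is computed by the Ruelle zeta function at zero. We give a short, self-contained proof by calculus. We take the alternating sum over form degrees before removing the regularisation. The regularised supertrace is then exactly a change-of-variables integral for the displacement map $x\mapsto x-\varphi_{-t}x$. No trace formula, wave front set or theory of resonances is needed. The argument also applies to some Reeb flows for which the determinants in individual degrees diverge.

## 1. The theorem

We use the setting of [HKS, §§2–3]. Let $M$ be a closed manifold of dimension $N=2n+1$, with contact form $\alpha$, Reeb field $X$ and flow $\varphi_t$. Let $E$ be a flat Hermitian bundle. The flow is Anosov: there is a continuous invariant splitting $TM=\mathbb RX\oplus E_s\oplus E_u$ and constants $C,\kappa>0$ with

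$$\|d\varphi_t|_{E_s}\|,\ \|d\varphi_{-t}|_{E_u}\|\le Ce^{-\kappa t}\qquad(t\ge0).$$

As in [HKS], $E_s$ and $E_u$ are orientable of rank $n$.

For a primitive closed orbit $\gamma$, let $\ell_\gamma$ be its period, $\rho(\gamma)$ its holonomy, and $P_\gamma$ the map induced by $d\varphi_{-\ell_\gamma}$ on $TM/\mathbb RX$ at a point of $\gamma$. The Ruelle zeta function is

$$\zeta_\rho(\lambda)=\prod_\gamma\det\bigl(I-e^{-\lambda\ell_\gamma}\rho(\gamma)\bigr),\qquad \operatorname{Re}\lambda\gg1 .$$

The opposite convention for holonomy replaces $\zeta_\rho(\lambda)$ by $\overline{\zeta_\rho(\bar\lambda)}$, which has the same modulus at zero.

Let $\Omega_0^k$ be the space of $E$-valued $k$-forms killed by $\iota_X$. Let $\mathcal L=\iota_Xd_\nabla+d_\nabla\iota_X$, acting on $\Omega_0^\bullet$. BF theory has action $\mathcal S=\int_M B\wedge d_\nabla A$, where $A$ and $B$ are inhomogeneous forms. The *contact gauge* $\mathbb L_X$ is the condition $\iota_XA=\iota_XB=0$. The flat superdeterminant and the partition function $Z$ are recalled in §2.

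**Theorem 1.** *For $\operatorname{Re}\lambda\gg1$, the flat superdeterminant of $\mathcal L+\lambda$ exists and*

$$\operatorname{sdet}^\flat(\mathcal L+\lambda)=\zeta_\rho(\lambda)^{(-1)^n}.\tag{1}$$

*If $\zeta_\rho$ has a meromorphic extension which does not vanish at zero, then*

$$Z(\mathcal S,\mathbb L_X)=|\zeta_\rho(0)|^{(-1)^n}.\tag{2}$$

This is the main theorem of [HKS, §4.3], where the meromorphic extension is likewise a hypothesis. At a pole, (2) is read in $[0,\infty]$. We do not need their assumption that $E$ is acyclic. We do not treat the separate applications to Fried's conjecture in [HKS, §5].

**The exponent.** The statement in [HKS] prints $(-1)^{n+1}$. This is a misprint. The proof given there yields $(-1)^n$, which is also the exponent in the Claim and the final theorem of [HKS, §5], and in [SS2, §1.1]. Reversing the parity convention for the fields inverts $Z$, and (1) then gives the printed exponent.

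### Previous proofs

The proof in [HKS] follows Dyatlov and Zworski [DZ, §2.2]. It factors $\zeta_\rho$ into $2n+1$ auxiliary zeta functions, one for each form degree. It identifies each with a flat determinant, continues each to zero, and multiplies. It relies on three imported results:

1. Guillemin's trace formula [G], set up with wave front sets and proved in [DZ, Appendix B].
2. An exponential bound on the number of closed orbits, obtained in [DZ, §2.1 and Appendix A] from a recurrence estimate.
3. The meromorphic continuation of each auxiliary function, which uses anisotropic spaces [GLP, DZ].

The later treatments I know also go through Guillemin's formula. Schiavina and Stucker recover the whole zeta function from BF theory [SS1] and study deformations of the gauge [SS2]; see [SS2, Lemma 5.9]. Molinari and Schiavina treat Morse–Smale flows [MS].

### What is new

The proof below imports none of the three results and introduces no auxiliary zeta functions. It rests on identity (7), which is exact for every small value of the regularisation parameter and needs no assumption on the dynamics. The map in that identity also bounds the number of closed orbits. Section 6 evaluates $Z$ in an example where the degree-by-degree method breaks down.

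The ingredients are classical. The use of $\sum(-1)^k\operatorname{tr}\Lambda^kP=\det(I-P)$ in this subject goes back to Atiyah and Bott [AB] and Ruelle [Ru]. Flow boxes are used in [DZ, Appendix B]. Working directly with a signed count is the idea of Fuller's index [Fu] and of the sharp traces of Baladi and Ruelle [BR]. Recognising a fermionic determinant as a Jacobian is Nicolai's idea [N]. The contribution here is the direct proof of Theorem 1 assembled from them.

## 2. Definitions and the gauge-fixed action

**The Gaussian rule.** The $k$-form component of $A$ has parity $k+1$, as does the component of $B$ paired with it in $\mathcal S$. An odd pair of fields contributes a determinant to $Z$, and an even pair contributes its inverse. Thus a gauge-fixed action $\sum_k(b_k,D_ka_k)_{L^2}$ has, by definition,

$$Z=|\operatorname{sdet}^\flat D|,$$

where degree $k$ is counted with sign $(-1)^k$. Pointwise isometric changes of the fields have Jacobian one. These are the conventions of [HKS, §§1.3, 2.3, 4.3].

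**The action in the contact gauge.** Every form splits as $a=\iota_X(\alpha\wedge a)+\alpha\wedge\iota_Xa$. A top-degree form killed by $\iota_X$ is zero, and $\alpha\wedge\alpha=0$. So the two summands are isotropic for the wedge pairing, and $\mathbb L_X$ is Lagrangian.

A top-degree form $\omega$ equals $\alpha\wedge\iota_X\omega$. Hence, for $a\in\Omega_0^k$ and $b\in\Omega_0^{2n-k}$,

$$b\wedge d_\nabla a=(-1)^k\,\alpha\wedge b\wedge\mathcal La .$$

Choose a metric in which $X$ is a unit vector orthogonal to $\ker\alpha$. Then $b\mapsto b'=\pm\star(\alpha\wedge b)$ is a pointwise isometry from $\Omega_0^{2n-k}$ onto $\Omega_0^k$. With the appropriate sign, $\int_M b\wedge d_\nabla a=(b',\mathcal La)_{L^2}$. Therefore

$$Z(\mathcal S,\mathbb L_X)=|\operatorname{sdet}^\flat\mathcal L|.\tag{3}$$

**The flat superdeterminant.** The operator $U_t=e^{-t\mathcal L}$ is pullback by $\varphi_{-t}$, combined with parallel transport in $E$. We use the mollifier definition of its flat trace, one of the definitions referred to in [HKS, §1.3]; compare [B, §3.2.2].

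Cover $M$ by finitely many flow boxes $V_i=(-r_i,r_i)\times B_i$, where $B_i\subset\mathbb R^{2n}$ is a ball and $X=\partial_u$ in the coordinates $x=(u,y)$. On each box choose a parallel frame $(e_a)$ of $E$, so that the forms $dy^I\otimes e_a$ frame $\Omega_0^\bullet$. Every closed orbit contains a full segment $(-r_i,r_i)\times\{y\}$, so all periods are at least $t_0=2\min_i r_i$.

Let $(\theta_i)$ be a subordinate partition of unity. Let $\psi$ be a smooth even function of integral one, supported in the unit ball of $\mathbb R^N$, and put $\delta_\varepsilon(v)=\varepsilon^{-N}\psi(v/\varepsilon)$. Convolving coefficients in each box gives smoothing operators on $\Omega_0^\bullet$:

$$I_\varepsilon a=\sum_i\delta_\varepsilon*(\theta_ia).$$

For $\chi\in C_c^\infty(0,\infty)$, set

$$\langle\operatorname{str}^\flat U_t,\chi\rangle=\lim_{\varepsilon\to0}\int\chi(t)\sum_{k=0}^{2n}(-1)^k\operatorname{tr}\bigl(U_tI_\varepsilon|_{\Omega_0^k}\bigr)\,dt.\tag{4}$$

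For $\operatorname{Re}\lambda\gg1$, set

$$\log\operatorname{sdet}^\flat(\mathcal L+\lambda)=-\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-\lambda t}\operatorname{str}^\flat U_t\,dt.\tag{5}$$

The value at $\lambda=0$ is defined by continuation. Section 5 checks that this agrees with the degree-by-degree definition in [HKS] and with the microlocal flat trace.

## 3. The supertrace is a change-of-variables integral

This section does not use the Anosov property.

**Proposition 2.** *Suppose that $\det(I-P_\gamma^j)\ne0$ for all $\gamma$ and all $j\ge1$. Then the limit (4) exists, and*

$$\operatorname{str}^\flat U_t=\sum_\gamma\sum_{j\ge1}\operatorname{sgn}\det(I-P_\gamma^j)\;\ell_\gamma\operatorname{tr}\bigl(\rho(\gamma)^j\bigr)\,\delta(t-j\ell_\gamma).$$

*Proof.* Fix one box $V=(-r,r)\times B$ with its cutoff $\theta$. Let $Y\subset B$ be the projection of $\operatorname{supp}\theta$. Choose $\varepsilon_0>0$ so that the closed $\varepsilon_0$-neighbourhoods of $\operatorname{supp}\theta$ and $\{0\}\times Y$ lie in $V$. Let $\varepsilon<\varepsilon_0$.

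*Step 1: the Jacobian.* On the open set $D$ of pairs $(t,y)\in(0,\infty)\times B$ with $\varphi_{-t}(0,y)\in V$, write $\varphi_{-t}(0,y)=(u',y')$ and define

$$w(t,y)=(0,y)-\varphi_{-t}(0,y)\in\mathbb R^N,\qquad P(t,y)=\frac{\partial y'}{\partial y}.$$

Let $H(t,y)$ be the matrix of parallel transport along the orbit from $\varphi_{-t}(0,y)$ to $(0,y)$. Since $\partial_tw=X=(1,0)$,

$$Dw=\begin{pmatrix}1&*\\0&I-P\end{pmatrix},\qquad \det Dw=\det(I-P)=\sum_k(-1)^k\operatorname{tr}\Lambda^kP.\tag{6}$$

*Step 2: the exact identity.* Inside $V$, the flow is translation in $u$ and preserves the frames. It also commutes with $\varphi_{-t}$. So, for $(u,y)\in\operatorname{supp}\theta$ and $|v|\le\varepsilon$,

$$\varphi_{-t}(u,y)=(u,y)-v\iff\varphi_{-t}(0,y)=(0,y)-v.$$

When these equalities hold, the fibre map of $U_t$ at $(u,y)$ is $\Lambda^kP(t,y)^{\mathsf T}\otimes H(t,y)$, independently of $u$.

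The smoothing operator $a\mapsto U_t(\delta_\varepsilon*(\theta a))$ on $\Omega_0^k$ therefore has, at the diagonal point $(u,y)$, the kernel

$$\theta(u,y)\,\delta_\varepsilon(w(t,y))\;\Lambda^kP(t,y)^{\mathsf T}\otimes H(t,y).$$

This is read as zero when $(t,y)\notin D$. Take the fibre trace, sum over $k$ using (6), and integrate in $u$. The contribution of the box to the integral in (4) is exactly

$$\boxed{\ \int_D f\;\delta_\varepsilon(w)\,\det Dw\;dt\,dy\ },\qquad f(t,y)=\chi(t)\operatorname{tr}H(t,y)\int\theta(u,y)\,du.\tag{7}$$

*Step 3: substitute $v=w(t,y)$.* The integrand is supported in

$$K=\{(t,y)\in D:\ t\in\operatorname{supp}\chi,\ y\in Y,\ |w(t,y)|\le\varepsilon_0\},$$

which is compact by the choice of $\varepsilon_0$.

We have $w(t,y)=0$ precisely when $(0,y)$ lies on a closed orbit $\gamma$ and $t=j\ell_\gamma$ for some $j\ge1$. At such a zero, $\operatorname{tr}H=\operatorname{tr}(\rho(\gamma)^j)$ and $\det Dw=\det(I-P_\gamma^j)\ne0$.

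By the inverse function theorem, $K$ contains finitely many zeros, and they have disjoint connected neighbourhoods on which $w$ is a diffeomorphism. On the rest of $K$, $|w|$ is bounded away from zero, so the integrand vanishes there for small $\varepsilon$. The neighbourhood of a zero $z$ contributes

$$\operatorname{sgn}\det Dw(z)\int f(w^{-1}(v))\,\delta_\varepsilon(v)\,dv\ \longrightarrow\ \operatorname{sgn}\det Dw(z)\,f(z).$$

Finally, fix $(\gamma,j)$. The segments $(-r,r)\times\{y\}$ with $(0,y)\in\gamma$ partition $\gamma\cap V$. So the factors $\int\theta(u,y)\,du$ add up to the time integral of $\theta$ around $\gamma$. Since $\sum_i\theta_i=1$, summing over the boxes gives $\ell_\gamma$. ∎

## 4. Proof of Theorem 1

The Anosov property supplies a sign and convergence.

**The sign.** At a point with $\varphi_tx=x$, $t>0$, write $P=P_s\oplus P_u$ for $d\varphi_{-t}$ on $E_s\oplus E_u$. Then

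$$\det(I-P)=(-1)^n\det P_s\,\det(I-P_s^{-1})\,\det(I-P_u).$$

The Anosov estimates, applied to powers, show that $P_s^{-1}$ and $P_u$ have spectral radius at most $e^{-\kappa t}$. A real matrix $Q$ of spectral radius less than one has $\det(I-Q)>0$, because $\det(I-cQ)\ne0$ for $0\le c\le1$. Also $\det P_s>0$, because the flow preserves an orientation of $E_s$. Hence

$$(-1)^n\det(I-P)\ge(1-e^{-\kappa t_0})^{2n}>0.\tag{8}$$

**Convergence.** The number of pairs $(\gamma,j)$ with $j\ell_\gamma\le T$ grows at most exponentially in $T$. This classical fact is already needed to define $\zeta_\rho$. It also follows from the map $w$.

Each such pair is determined by a zero $z=(t,y)$ of $w$ in one of the boxes, with $t_0\le t\le T$ and $y\in Y$. By the chain rule for iterates of $\varphi_{-1}$, the first two derivatives of $(t,x)\mapsto\varphi_{-t}x$ grow at most exponentially in $t$. So there is a constant $C$ such that, for $T\ge1$ and $R=e^{CT}$:

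- $w$ is defined on the ball of radius $R^{-1}$ about $z$, and $\|D^2w\|\le R$ there;
- $\|Dw(z)^{-1}\|\le R$, by Cramer's rule, (6) and (8).

Taylor's formula gives

$$|w(z+h)|\ge R^{-1}|h|-\tfrac12R|h|^2>0\qquad\text{for }0<|h|\le R^{-2}.$$

These zeros are therefore $R^{-2}$-separated in $[0,T]\times B$. Comparing volumes, there are $O(TR^{2N})$ of them.

**Conclusion.** Proposition 2 and (8) give

$$\operatorname{str}^\flat U_t=(-1)^n\sum_{\gamma,j}\ell_\gamma\operatorname{tr}\bigl(\rho(\gamma)^j\bigr)\,\delta(t-j\ell_\gamma).$$

This measure is supported in $[t_0,\infty)$, and its total variation on $[0,T]$ grows at most exponentially. So, for $\operatorname{Re}\lambda\gg1$, the integral in (5) converges absolutely and is entire in $s$. Since $1/\Gamma(s)=s+O(s^2)$,

$$\begin{aligned}\log\operatorname{sdet}^\flat(\mathcal L+\lambda)&=-(-1)^n\sum_{\gamma,j}\frac{e^{-\lambda j\ell_\gamma}}{j}\operatorname{tr}\bigl(\rho(\gamma)^j\bigr)\\&=(-1)^n\sum_\gamma\log\det\bigl(I-e^{-\lambda\ell_\gamma}\rho(\gamma)\bigr).\end{aligned}$$

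This proves (1). The assumed meromorphic extension of $\zeta_\rho$ then extends the superdeterminant. Evaluating at $\lambda=0$ and using (3) gives (2). ∎

## 5. Agreement with the other formulations

The following checks are not used above. They show that our $Z$ is the partition function of [HKS].

**Individual degrees.** Step 3 uses only the continuity of $f$ near the zeros of $w$. Replace $f$ there by $f\operatorname{tr}\Lambda^kP/\det(I-P)$. This shows that the flat trace on each $\Omega_0^k$ exists, and that $(\gamma,j)$ contributes to it the mass

$$\frac{\ell_\gamma\operatorname{tr}(\rho(\gamma)^j)\operatorname{tr}\Lambda^kP_\gamma^j}{|\det(I-P_\gamma^j)|}\quad\text{at }t=j\ell_\gamma.\tag{9}$$

So Guillemin's formula is a by-product. In the Anosov case these masses grow at most exponentially, by (8). Each $\det^\flat(\mathcal L|_{\Omega_0^k}+\lambda)$ therefore exists for $\operatorname{Re}\lambda\gg1$. By linearity of (5), their alternating product is $\operatorname{sdet}^\flat(\mathcal L+\lambda)$.

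**The projector.** The definition in [HKS] subtracts the projector onto $\ker(\mathcal L+\lambda)$. This kernel is zero for $\operatorname{Re}\lambda\gg1$. Indeed, its elements satisfy $U_ta=e^{\lambda t}a$, whereas $\|U_t\|\le Ce^{Ct}$ on $L^2$.

**The value at zero.** In [HKS] each factor is continued before multiplying. By the identity theorem, the alternating product of these continuations is the continuation of (5). So the two prescriptions agree whenever the product of the values at zero is defined. Continuing the product, as in [SS2], also covers the case where zeros of different factors cancel, which the hypothesis of the theorem allows.

**The microlocal flat trace.** In [DZ, §2.4] the flat trace is defined by pulling the Schwartz kernel $\mathcal K(t,x,x')$ of $U_t$ back to $x=x'$. Our regularised kernel is $\sum_i\theta_i(x')\,(\mathcal K*_{x'}\delta_\varepsilon)$. Convolution multiplies the Fourier transform of a localisation of $\mathcal K$ by $\widehat\psi(\varepsilon\xi')$, which is uniformly bounded and tends to one. So the regularised kernels converge to $\mathcal K$ in Hörmander's space $\mathcal D'_{\mathrm{WF}(\mathcal K)}$. Pullback is sequentially continuous on that space whenever the wave front condition defining it holds [H, Theorem 8.2.4]. The two flat traces therefore coincide.

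## 6. A case where the individual determinants diverge

Proposition 2 and the last computation in §4 prove the following without hyperbolicity.

**Corollary 3.** *Let $X$ be a Reeb field with $\det(I-P_\gamma^j)\neq0$ for all $\gamma$ and $j$. Suppose that its number of closed orbits grows at most exponentially with the period. Then, for $\operatorname{Re}\lambda\gg1$,*

$$\operatorname{sdet}^\flat(\mathcal L+\lambda)=\exp\Bigl(-\sum_{\gamma,j}\frac{\operatorname{sgn}\det(I-P_\gamma^j)}{j}\operatorname{tr}\bigl(\rho(\gamma)^j\bigr)e^{-\lambda j\ell_\gamma}\Bigr).$$

The right side is the zeta function weighted by Fuller indices; compare [Fr].

**Example.** Let $p\ge2$, $\omega=e^{2\pi i/p}$ and $qq'\equiv1\pmod p$. Let $M$ be the lens space obtained from $S^3$ by identifying $(z_1,z_2)$ with $(\omega z_1,\omega^qz_2)$. For irrational $\beta>0$, the flow

$$\varphi_t(z_1,z_2)=(e^{2\pi it}z_1,\,e^{2\pi i\beta t}z_2)$$

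is the Reeb flow of the form $\sum_a(x_a\,dy_a-y_a\,dx_a)$ divided by $2\pi(|z_1|^2+\beta|z_2|^2)$.

Its only primitive closed orbits are the two coordinate circles, with periods $1/p$ and $1/(p\beta)$. Their return maps are irrational rotations, so every $\det(I-P_\gamma^j)$ is positive. Take the flat line bundle with holonomy $\omega$ on the first circle. Its holonomy on the second is $\omega^{q'}$. Corollary 3 gives

$$\operatorname{sdet}^\flat(\mathcal L+\lambda)=(1-\omega e^{-\lambda/p})(1-\omega^{q'}e^{-\lambda/(p\beta)}),\qquad Z=|1-\omega|\,|1-\omega^{q'}|.$$

This is the analytic torsion of the lens space [Ra], in the normalisation of [HKS].

By (9), however, the flat trace in degree zero has mass $1/(4p\sin^2\pi m\beta)$ at each positive integer $m$. Choose a Liouville number $\beta$ with $\operatorname{dist}(m\beta,\mathbb Z)<e^{-m^2}$ for infinitely many $m$. Then the series defining the degree-zero determinant has unbounded terms for every $s$ and $\lambda$. The factorisation by form degree is unavailable here, while the change of variables applies unchanged.
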